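\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\supp{supp}
\def\iu{\sqrt{-1}}
\def\pbp{\partial\bar\partial}
\def\CP{\mathbb C\mathrm P}
\def\PP{\mathrm P}
\def\OO{\mathcal O}

\begin{document}
\title[Extremal K\"ahler submanifolds of small codimension]
{Compactness and rigidity of extremal K\"ahler submanifolds of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Li, a connected $n$-dimensional extremal K\"ahler submanifold of $\CP^N$ extends to a complete immersed one. We prove that this extension is compact and embedded when $N\leq 2n-1$. As an application, for $n\geq2$ and $3N\leq 4n+2$ we show that the submanifold is an open subset of a linear subspace or of the standard quadric. This confirms a conjecture of Loi, Salis and Zuddas in that range.
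\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Following Calabi (\cite{Cal82}), a K\"ahler metric is called extremal when its scalar curvature has holomorphic gradient. The condition is local, and it is satisfied by K\"ahler Einstein metrics and by all K\"ahler metrics of constant scalar curvature. We call a complex submanifold of $\CP^N$, not necessarily closed, extremal if the Fubini-Study metric $\omega_{FS}$ restricts to an extremal metric on it.

Loi-Salis-Zuddas (\cite[Conjecture 1]{LSZ21}) conjectured that such submanifolds are open subsets of flag manifolds, and proved this for radial metrics. Without a symmetry assumption, most of what is known concerns Einstein metrics. These were classified in codimension one by Smyth and Chern (\cite{Smy67,Chern67}) and in codimension two by Tsukada (\cite{Tsu86}). Among compact submanifolds, Kobayashi (\cite{Kob67}) treated hypersurfaces of constant scalar curvature, Hano (\cite{Hano75}) Einstein complete intersections, and Caib\u ar-Loi (\cite{CL26}) Einstein surfaces.

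A first step towards the conjecture is to pass from a local submanifold to a compact one. Hulin (\cite{Hul96}) extended Einstein submanifolds to complete ones. Li (\cite{Li23}) attached to any connected complex submanifold $S$ its maximal analytic continuation $(M,\phi)$, called the \emph{leaf extension}, and proved that it is complete when $S$ is extremal. He left open whether it is compact. For Einstein metrics, compactness is equivalent to the positivity of the Einstein constant (\cite{Hul00} and the Bonnet-Myers theorem). Arezzo-Li-Loi (\cite{ALL23}) excluded the value zero, and Salis (\cite{Sal26}) excluded negative values in the presence of a local holomorphic Killing field.

We prove compactness whenever the codimension is smaller than the dimension. For a holomorphic immersion $\phi:M\to\CP^N$ of an $n$-dimensional manifold, let $\hat T_x\subset\mathbb C^{N+1}$ be the $(n+1)$-dimensional cone over the projective tangent space at $x\in M$. We will use the condition
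\begin{equation}\label{star}
\dim(\hat T_x\cap\hat T_y)\geq2\qquad\text{for all }x,y.
\end{equation}
It holds automatically if $N\leq 2n-1$. Our first result does not require the metric to be extremal.

\begin{thm}\label{gen}
Let $(M,\omega)$ be a complete connected K\"ahler manifold whose scalar curvature is bounded below, and $\phi:(M,\omega)\to(\CP^N,\omega_{FS})$ a holomorphic isometric immersion satisfying \eqref{star}. Then $M$ is compact and simply connected, and $\phi$ is an embedding.
\end{thm}

For compact $M$ and $N\leq 2n-1$ this is a theorem of Fulton-Hansen (\cite{FH79}); here compactness is part of the conclusion. The bound on $N$ is sharp for every $n$: an abelian variety of dimension $n$ can be immersed in $\CP^{2n}$, and its universal cover is not compact. Our main result is the following.

\begin{thm}\label{main}
Let $S$ be a connected $n$-dimensional extremal K\"ahler submanifold of $(\CP^N,\omega_{FS})$, with leaf extension $(M,\phi)$.
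\begin{enumerate}
\item If $N\leq2n-1$, or more generally if $S$ satisfies \eqref{star}, then $M$ is compact and simply connected and $\phi$ is an embedding. Thus $S$ is an open subset of a smooth projective variety.
\item If $n+2\leq N\leq2n-2$, then $M$ is a Fano manifold with $\Pic M=\mathbb Z\,\OO(1)$ and index at least $2n+2-N$. If moreover the scalar curvature is constant, the metric is Einstein.
\end{enumerate}
\end{thm}

In a smaller range, still linear in $n$, we obtain the full conjecture.

\begin{thm}\label{class}
Let $S$ be a connected extremal K\"ahler submanifold of $(\CP^N,\omega_{FS})$ of dimension $n\geq2$. If $3N\leq4n+2$, then up to a unitary transformation $S$ is an open subset of a linear subspace $\CP^n$, or of the quadric
\[
Q_n=\{(w^0)^2+\cdots+(w^{n+1})^2=0\}\subset\CP^{n+1}.
\]
\end{thm}

In codimension $k$ the hypothesis reads $n\geq3k-2$, so every codimension is covered in all large dimensions. For $k\geq3$ the statement is, to our knowledge, new even for Einstein metrics. For $k=1$ it excludes the hypersurfaces of non-constant scalar curvature that remained possible after \cite[Theorem 1.4]{Li23}. The homogeneous submanifolds $\CP^1\times\CP^2\subset\CP^5$ and $\mathrm{Gr}(2,5)\subset\CP^9$ show that $4n+2$ cannot be replaced by $4n+3$, and the second one attains the index bound in Theorem \ref{main}. We do not settle compactness when \eqref{star} fails, nor the conjecture when $3N>4n+2$.

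The paper is organized as follows. Section \ref{prel} collects the known results that we use. In Section \ref{pfmain} we deduce Theorem \ref{gen} and Theorem \ref{main}(1) from a connectedness statement, and then prove the two lemmas behind it. In Section \ref{cpt} we bound the canonical class of a compact extremal submanifold, and prove Theorem \ref{main}(2) and Theorem \ref{class}.

\section{Preliminaries}\label{prel}

\subsection{Conventions}
We write $V=\mathbb C^{N+1}$ and $\omega_{FS}=\frac{\iu}{2}\pbp\log|w|^2$. Let $\phi:(M,\omega)\to(\CP^N,\omega_{FS})$ be a holomorphic isometric immersion, with $M$ connected of dimension $n$, and put $k=N-n$. We say that $\phi$ is full if its image lies in no hyperplane. Locally $\phi=[F]$ for a holomorphic map $F$ to $V\setminus\{0\}$, and we measure $(1,0)$-vectors by $|\zeta|^2=\pbp\log|F|^2(\zeta,\bar\zeta)$. By the Gauss equation, the scalar curvature and the second fundamental form satisfy
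\begin{equation}\label{gauss}
R(\omega)=4n(n+1)-|\mathrm{II}|^2.
\end{equation}

The spaces $E_x=V/\hat T_x$ form a globally generated holomorphic vector bundle $E$ of rank $k$. The normal bundle is $E\otimes\OO(1)$, so
\begin{equation}\label{adj}
K_M\cong\det E\otimes\OO(-n-1).
\end{equation}

\subsection{Leaf extensions}
The leaf extension of a connected submanifold $S\subset\CP^N$ consists of a connected complex manifold $M$, containing $S$ as an open subset, and a holomorphic immersion $\phi:M\to\CP^N$ extending the inclusion. We need only the following properties.

\begin{prop}[{\cite[Theorem 1.3 and Lemma 4.1]{Li23}}]\label{li}
If $S$ is extremal, then $\omega=\phi^*\omega_{FS}$ is complete and extremal. There is a Hermitian matrix $A$ such that the vector field generating the flow $[w]\mapsto[e^{\tau A}w]$ is tangent to $\phi$, and
\begin{equation}\label{scA}
n(n+1)-\frac14R(\omega)=\frac{F^*AF}{|F|^2}.
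\end{equation}
\end{prop}

\subsection{Calabi rigidity and the Gauss map}
The next lemma follows by polarization; see \cite[Theorem 2]{Cal53} and \cite[Section 2.3]{Li23}.

\begin{lem}\label{rig}
Let $F$ and $G$ be holomorphic maps from a connected complex manifold to complex Euclidean spaces.
\begin{enumerate}
\item If $|F|^2=|G|^2$, the components of $F$ and those of $G$ span the same space of functions.
\item If the components of $F$ are linearly independent and $F^*BF\equiv0$ for a matrix $B$, then $B=0$.
\end{enumerate}
\end{lem}

In local coordinates, the Gauss map $x\mapsto\hat T_x$ is represented by
\[
G=F\wedge\frac{\partial F}{\partial z^1}\wedge\cdots\wedge\frac{\partial F}{\partial z^n}\in\Lambda^{n+1}V.
\]
Put $g_{i\bar j}=\partial_i\partial_{\bar j}\log|F|^2$. Taking a Schur complement in the Gram determinant $|G|^2$ gives the classical identity
\begin{equation}\label{gram}
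|G|^2=|F|^{2(n+1)}\det(g_{i\bar j}).
\end{equation}

\subsection{Projective manifolds of small codimension}

\begin{prop}\label{proj}
Let $M\subset\CP^{n+k}$ be a full connected compact complex submanifold of dimension $n\geq1$, with $k\geq1$.
\begin{enumerate}
\item If $k\leq n-2$, then $\Pic M=\mathbb Z\,\OO(1)$.
\item For every hyperplane $H\subset V$, the set $\{x\in M\mid \hat T_x\subset H\}$ has dimension at most $k-1$.
\item If $M$ is Fano, it contains a rational curve $C$ with $-K_M\cdot C\leq n+1$.
\item The variety of lines on $M$ has dimension at least $-K_M\cdot\ell+n-3$ at each of its points $\ell$.
\item Let $h_M(j)$ be the dimension of the space of forms of degree $j$ restricted to $M$. Then $h_M$ is strictly increasing, and
\[
h_M(j)\geq\binom{n+j}{j}+k\binom{n+j-1}{j-1}\qquad(j\geq1).
\]
\end{enumerate}
\end{prop}

Statement (1) is the Barth-Larsen theorem and (2) is Zak's theorem on tangencies; see \cite[Sections 3.2 and 3.4]{Laz04}. Statement (3) is due to Mori, and (4) is the standard deformation bound; see \cite[V.1 and II.1]{Kol96}. We recall the classical proof of (5). A general hyperplane section $M'$ spans its hyperplane, is connected if $n\geq2$, and satisfies $h_M(j)-h_M(j-1)\geq h_{M'}(j)$. A finite set spanning $\CP^k$ has $h(0)=1$ and $h(j)\geq k+1$ for $j\geq1$. By induction, $\sum_j h_M(j)t^j$ dominates $(1+kt)(1-t)^{-n-1}$ coefficientwise.

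\section{Proof of the compactness theorems}\label{pfmain}

Let $\phi:(M,\omega)\to(\CP^N,\omega_{FS})$ be as in Theorem \ref{gen}. On $M\times M$, with the product metric, consider
\[
u(x,y)=\frac{|F(x)\wedge F(y)|^2}{|F(x)|^2|F(y)|^2}=\sin^2d_{FS}(\phi(x),\phi(y)).
\]
We will show that the sublevel sets of $u$ are connected. Index estimates have long been used to prove connectedness theorems for compact submanifolds (see \cite{SW98,FMR05}, and \cite{NW03} for Levi flat ones). In our situation $u$ is not known to be proper, and we replace Morse theory by a compactly supported deformation of the sublevel set. We use two lemmas, which are proved at the end of the section.

\begin{lem}\label{levi}
Suppose $0<u(x,y)<1$ and put $c=\sqrt{1-u(x,y)}$. There is a complex subspace of $T^{1,0}_{(x,y)}(M\times M)$ of dimension at least two on which
\[
\pbp\log u\,(\zeta,\bar\zeta)\leq-\frac{c}{1+c}|\zeta|^2.
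\]
\end{lem}

\begin{lem}\label{loc}
Let $g$ be a smooth real function near a point $o$ of a complex manifold. Suppose that $g(o)=0$ and that $\pbp g$ has at least two negative eigenvalues at $o$. Then $o$ lies in the closure of $\{g<0\}$, and has a neighborhood $U$ such that $U\cap\{g<0\}$ is connected.
\end{lem}

\begin{prop}\label{conn}
For every $\varepsilon\in(0,1)$, the set $\{u<\varepsilon\}\subset M\times M$ is connected.
\end{prop}

\begin{proof}
Let $P_0,P_1\in\{u<\varepsilon\}$. The set $\{u=1\}$ is defined by $F(y)^*F(x)=0$. It is a proper analytic subset of $M\times\overline M$, so its complement is connected. Hence there are a path $\gamma$ from $P_0$ to $P_1$ and a number $T>0$ such that $u<\varepsilon e^T<1$ on $\gamma$. Put
\[
c_0=\sqrt{1-\varepsilon e^T},\qquad \kappa=\frac{c_0}{1+c_0}>0.
\]

By \eqref{gauss} the second fundamental form is bounded, so $M\times M$ has bounded sectional curvature. A complete manifold of bounded sectional curvature carries a smooth proper function $\rho\geq0$ with bounded gradient and Hessian (\cite[Theorem 3.6]{Shi97}; see also \cite{Tam10}). Let $\beta:[0,\infty)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[0,1]$. For large $L$ the function $\chi=\beta(\rho/L)$ has compact support, equals $1$ on $\gamma$, and satisfies
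\begin{equation}\label{cut}
T\,|\pbp\chi(\zeta,\bar\zeta)|\leq\tfrac{\kappa}{2}|\zeta|^2.
\end{equation}
For $t\in[0,T]$ define
\[
g_t=\log(u/\varepsilon)-t\chi:M\times M\to[-\infty,\infty),\qquad\Omega_t=\{g_t<0\}.
\]
At a zero of $g_t$ we have $\varepsilon\leq u\leq\varepsilon e^T$. By Lemma \ref{levi} and \eqref{cut}, $\pbp g_t$ has at least two negative eigenvalues there. So Lemma \ref{loc} applies at every zero of $g_t$.

Let $I$ be the set of $t\in[0,T]$ for which $P_0$ and $P_1$ lie in the same component of $\Omega_t$. The path $\gamma$ shows that $T\in I$. Since paths are compact, $I$ is open in $[0,T]$.

We show that the complement of $I$ is also open. Let $t\notin I$. Let $C$ be the closure of the component of $\Omega_t$ containing $P_0$, and $C'$ the closure of the union of all the other components. Then $P_1\in C'$, and Lemma \ref{loc} gives
\[
C\cup C'=\{g_t\leq0\},\qquad C\cap C'=\emptyset.
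\]
The closed set $\Sigma=\{P\mid d(P,C)=d(P,C')\}$ is therefore disjoint from $C\cup C'$, so $g_t>0$ on $\Sigma$. It meets every path from $P_0$ to $P_1$. Now $\Sigma\cap\supp\chi$ is compact and $g_s=g_t$ outside $\supp\chi$. Thus $g_s>0$ on $\Sigma$ for all $s$ close to $t$, and these $s$ do not belong to $I$.

It follows that $I=[0,T]$. In particular $P_0$ and $P_1$ lie in the same component of $\Omega_0=\{u<\varepsilon\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $\Phi$ be the composition of $\phi$ with a smooth isometric embedding of $\CP^N$ in a Euclidean space. By \eqref{gauss}, the second fundamental form of $\Phi$ is bounded by a constant $1/r$. Taylor's formula along a minimizing geodesic of $M$ gives
\begin{equation}\label{iso}
d_{FS}(\phi(x),\phi(y))\geq|\Phi(x)-\Phi(y)|\geq\tfrac12d(x,y)\qquad\text{if }d(x,y)\leq r.
\end{equation}
Hence there is an $\varepsilon\in(0,1)$ such that $u(x,y)\geq\varepsilon$ whenever $d(x,y)=r$. The set $\{u<\varepsilon\}$ contains the diagonal, avoids $\{d=r\}$, and is connected by Proposition \ref{conn}. Consequently
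\begin{equation}\label{near}
u(x,y)<\varepsilon\quad\Longrightarrow\quad d(x,y)<r.
\end{equation}
By \eqref{iso} and \eqref{near}, $\phi$ is injective. Cover $\CP^N$ by finitely many sets of diameter less than $\arcsin\sqrt\varepsilon$. By \eqref{near} their preimages have diameter at most $r$. So $M$ is bounded and complete, hence compact, and $\phi$ is an embedding.

The universal cover of $M$ satisfies the same hypotheses. Its map to $\CP^N$ is therefore injective, and so $M$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The pairs $(x,y)$ with $\dim(\hat T_x\cap\hat T_y)\geq2$ form an analytic subset of $M\times M$. It contains the open set $S\times S$, so \eqref{star} holds on $M$. By Proposition \ref{li}, the metric $\phi^*\omega_{FS}$ is complete and has bounded scalar curvature. Now apply Theorem \ref{gen}.
\end{proof}

\subsection{Proof of Lemma \ref{levi}}
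Choose unit vectors $p,q\in V$ with $\phi(x)=[p]$, $\phi(y)=[q]$ and $q^*p=c$. They are linearly independent, and
\[
|p\wedge q|^2=1-c^2,\qquad|p-q|^2=2(1-c).
\]
For $v\in\hat T_x\cap\hat T_y$ consider the holomorphic curve
\[
\tau\longmapsto([p+\tau v],[q+\tau v])\in\CP^N\times\CP^N.
\]
Its velocity at $\tau=0$ is the image of a vector $\zeta_v\in T^{1,0}_{(x,y)}(M\times M)$. The linear map $v\mapsto\zeta_v$ has kernel $\mathbb Cp\cap\mathbb Cq=0$. By \eqref{star}, its image has dimension at least two.

The function $u$ is pulled back from $\CP^N\times\CP^N$, so $\pbp\log u(\zeta_v,\bar\zeta_v)$ can be computed along this curve. Let $v'$ be the component of $v$ orthogonal to both $p$ and $q$. We have
\[
(p+\tau v)\wedge(q+\tau v)=p\wedge q+\tau\,(p-q)\wedge v,
\]
and the component of $(p-q)\wedge v$ orthogonal to $p\wedge q$ is $(p-q)\wedge v'$. Therefore
\[
\pbp\log u\,(\zeta_v,\bar\zeta_v)=\frac{|p-q|^2|v'|^2}{|p\wedge q|^2}-|\zeta_v|^2=\frac{2|v'|^2}{1+c}-|\zeta_v|^2.
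\]
Finally $|\zeta_v|^2=|v-(p^*v)p|^2+|v-(q^*v)q|^2\geq2|v'|^2$, which gives the inequality.\qed

\subsection{Proof of Lemma \ref{loc}}
Both assertions are clear if $dg(o)\neq0$, so assume $dg(o)=0$. Then the real Hessian of $g$ at $o$ has at least two negative eigenvalues. Otherwise it would be nonnegative on a real hyperplane, and $\pbp g$ would be nonnegative on the complex hyperplane contained in it, contrary to the hypothesis.

We can thus choose real coordinates $(a,b)\in\mathbb R^2\times\mathbb R^l$ centered at $o$, and a neighborhood $U=\{|a|\leq r_1,\ |b|\leq r_2\}$, on which $g$ is strictly concave in $a$. In particular $g(a,0)<0$ for $0<|a|\leq r_1$, which proves the first assertion. After decreasing $r_2$, we have $g<0$ on the connected set
\[
U'=\{|a|=r_1,\ |b|\leq r_2\}.
\]
Let $(a,b)\in U$ with $|a|<r_1$ and $g(a,b)<0$. By concavity, $g(\cdot,b)$ is non-increasing along some ray starting at $a$. This ray joins $(a,b)$ to $U'$ inside $U\cap\{g<0\}$. Hence $U\cap\{g<0\}$ is connected.\qed

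\section{Compact extremal K\"ahler submanifolds of small codimension}\label{cpt}

In the first two subsections, $M\subset\CP^{n+k}$ is a full connected compact submanifold of dimension $n\geq2$, with $k\geq1$, such that
\begin{equation}\label{m}
\det E\cong\OO(m),\qquad\text{equivalently}\qquad K_M\cong\OO(m-n-1),
\end{equation}
for an integer $m$. By Proposition \ref{proj}(1) this is automatic when $k\leq n-2$. For a hypersurface of degree $d$ it holds with $m=d-1$.

\subsection{A bound on the canonical class}

\begin{prop}\label{bound}
If $M$ is extremal, then $m\leq k-1$ or $m=k=1$.
\end{prop}

We treat constant and non-constant scalar curvature separately. The first case rests on the homothety of the Gauss map of an Einstein submanifold (see \cite{Hul96}) and a comparison of ranks. Such a comparison was used for del Pezzo surfaces in \cite{CL26}.

\begin{lem}\label{csc}
If $M$ has constant scalar curvature, then it is Einstein and
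\begin{equation}\label{homoth}
\pbp\log|G|^2=m\,\pbp\log|F|^2.
\end{equation}
Moreover $m\leq k-1$ or $m=k=1$.
\end{lem}

\begin{proof}
The Ricci form $-\iu\pbp\log\det(g_{i\bar j})$ is harmonic. By \eqref{m} it is cohomologous to the harmonic form $2(n+1-m)\omega$, so the two are equal. With \eqref{gram} this gives \eqref{homoth}.

Suppose $m\geq k$. By \eqref{homoth}, locally $|G|^2=|\psi F^{\otimes m}|^2$ for a nowhere vanishing holomorphic function $\psi$. The components of $\psi F^{\otimes m}$ span a space of dimension $h_M(m)$. By Lemma \ref{rig}(1) and Proposition \ref{proj}(5),
\[
\binom{n+k}{k}+k\binom{n+k-1}{k-1}\leq h_M(k)\leq h_M(m)\leq\dim\Lambda^{n+1}V.
\]
On the other hand,
\[
\dim\Lambda^{n+1}V=\binom{n+k+1}{k}=\binom{n+k}{k}+\frac{n+k}{n+1}\binom{n+k-1}{k-1}.
\]
Thus $k(n+1)\leq n+k$, that is, $k=1$. All the inequalities are then equalities. Since $h_M$ is strictly increasing, $m=k=1$.
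\end{proof}

The second case does not involve the metric. The factorization of Chern polynomials at the end of the proof is a classical device from the theory of uniform vector bundles.

\begin{lem}\label{torus}
If $M$ is preserved by a nontrivial linear action of $\mathbb C^*$ on $\CP^{n+k}$, then $m\leq k-1$ or $m=k=1$.
\end{lem}

\begin{proof}
After multiplying the action by a character, write $V=V_0\oplus V_1\oplus\cdots\oplus V_s$, where $t\in\mathbb C^*$ acts on $V_j$ by $t^j$, $s>0$, and $V_0,V_s\neq0$. Reversing the action if necessary, assume
\[
\dim V_0=a+1\geq b+1=\dim V_s.
\]
Since $M$ is full, its general point has nonzero components in both $V_0$ and $V_s$. Letting $t\to0$ and $t\to\infty$, we see that $M$ meets both $\PP(V_0)$ and $\PP(V_s)$.

Take any $[p]\in M\cap\PP(V_0)$ and $[q]\in M\cap\PP(V_s)$. Let $\sigma_p$ and $\sigma_q$ be the sums of the weights of $E_{[p]}$ and $E_{[q]}$. The equivariant line bundle $\det E\otimes\OO(-m)$ is holomorphically trivial. So its weight at any fixed point equals the weight of its one-dimensional space of sections. As $\OO(-1)$ has weight $0$ at $[p]$ and $s$ at $[q]$, we get
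\[
\sigma_p=\sigma_q+ms.
\]
The weights of a quotient of $V$ lie in $[0,s]$. Hence $\sigma_p\leq ks$ and $\sigma_q\geq0$, so $m\leq k$.

Assume now that $m=k\geq2$. We will reach a contradiction. For all $[p]$ and $[q]$ as above, $E_{[p]}$ has only the weight $s$, and $E_{[q]}$ has only the weight $0$. Thus
\[
\hat T_{[p]}=V_0\oplus\cdots\oplus V_{s-1}\oplus W_p,\qquad\hat T_{[q]}=W_q\oplus V_1\oplus\cdots\oplus V_s,
\]
where $W_p\subset V_s$ and $W_q\subset V_0$ have codimension $k$.

Choose complements $V_0=\mathbb Cp\oplus V_0'$ and $V_s=W_p\oplus W'$. Near $[p]$, the manifold $M$ is a graph
\[
\{[p+z+f(z)]\},\qquad z\in V_0'\oplus V_1\oplus\cdots\oplus V_{s-1}\oplus W_p,\quad f(z)\in W',
\]
with $f(z)=O(|z|^2)$. Invariance gives $f(t\cdot z)=t^sf(z)$ for $0<|t|\leq1$. On $V_0'$ this reads $f(z)=t^sf(z)$, and on $W_p$ it reads $f(t^sz)=t^sf(z)$. So $f$ vanishes on both subspaces, and $M$ contains $\PP(V_0)$ and $\PP(\mathbb Cp\oplus W_p)$. In the same way $M$ contains $\PP(V_s)$ and $\PP(\mathbb Cq\oplus W_q)$. Therefore, for all nonzero $p\in V_0$ and $q\in V_s$,
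\begin{equation}\label{sym}
q\in W_p\iff\PP(\mathbb Cp\oplus\mathbb Cq)\subset M\iff p\in W_q.
\end{equation}

On $\PP(V_0)=\CP^a$ we have an exact sequence of vector bundles
\[
0\longrightarrow W\longrightarrow V_s\otimes\OO\longrightarrow Q\longrightarrow0,\qquad Q=E|_{\PP(V_0)}.
\]
Here $a\geq b\geq k-1\geq1$ and $\det Q=\OO(k)$ is nontrivial. Hence $W\neq0$, and $a\geq b\geq k$. By \eqref{sym}, the section of $Q$ defined by a nonzero $q\in V_s$ vanishes exactly on the linear subspace $\PP(W_q)$ of codimension $k$. These sections generate $Q$, so a general one is transversal to the zero section. Identifying Chern classes on $\CP^a$ with integers, we obtain
\[
c_1(Q)=k,\qquad c_k(Q)=1.
\]

The product of the Chern polynomials of $W$ and $Q$ is nonconstant, has degree at most $b+1\leq a+1$, and is congruent to $1$ modulo $t^{a+1}$. So it equals $1+\lambda t^{a+1}$ with $\lambda\neq0$. It follows that the Chern polynomial of $Q$ is $\prod_{i=1}^k(1+\alpha_it)$, where the complex numbers $\alpha_i$ are distinct and have the same modulus. Since $\prod\alpha_i=1$, this modulus is $1$. Since $\sum\alpha_i=k$, every $\alpha_i$ equals $1$. This is impossible for $k\geq2$.
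\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
By Lemma \ref{csc} we may assume that the scalar curvature is not constant. Then the matrix $A$ of Proposition \ref{li} is not scalar. The closure of $\{e^{\iu tA}\mid t\in\mathbb R\}$ is a compact torus which preserves $M$ and does not consist of scalars. It therefore contains a circle acting nontrivially on $\CP^{n+k}$. The complexification of this circle also preserves $M$, and Lemma \ref{torus} applies.
\end{proof}

\subsection{Hyperplanes tangent along lines}
The following count is in the spirit of the work of Ein (\cite{Ein86}) and Ionescu-Russo (\cite{IR13}) on manifolds covered by lines.

\begin{lem}\label{lines}
If $m\leq k-1$, then $n\leq3k-3$.
\end{lem}

\begin{proof}
Suppose $n\geq3k-2$. Then $n+1>2m$, so $M$ is Fano by \eqref{m}. Every curve $C\subset M$ of degree at least two satisfies
\[
-K_M\cdot C\geq2(n+1-m)>n+1.
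\]
By Proposition \ref{proj}(3), $M$ contains a line. By Proposition \ref{proj}(4), the variety of lines on $M$ has dimension at least $2n-2-m$.

On a line $\ell\subset M$, the bundle $E$ is globally generated, of rank $k$ and degree $m$. Hence it has at least $k-m\geq1$ trivial summands, and $\dim H^0(\ell,E^*)\geq k-m$. This space consists of the linear forms on $V$ that vanish on $\hat T_x$ for all $x\in\ell$. So the variety of pairs $(\ell,H)$, where $H$ is a hyperplane tangent to $M$ along the line $\ell$, has an irreducible component $\mathcal P$ with
\begin{equation}\label{low}
\dim\mathcal P\geq(2n-2-m)+(k-m-1).
\end{equation}

Let $B$ be the image of $\mathcal P$ in the dual projective space, and put
\[
\mathcal I=\{(x,H)\mid x\in\ell\text{ for some }(\ell,H)\in\mathcal P\}.
\]
This is an irreducible subvariety of the conormal variety $\{(x,H)\mid\hat T_x\subset H\}$, which has dimension $n+k-1$. If $e$ is the dimension of a general fiber of $\mathcal I\to B$, then $\dim B+e\leq n+k-1$. By Proposition \ref{proj}(2), $e\leq k-1$. A line is determined by any two of its points, so the lines in a variety of dimension $e$ form a family of dimension at most $2e-2$. Thus
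\[
\dim\mathcal P\leq\dim B+2e-2\leq n+2k-4.
\]
Comparing with \eqref{low}, we find $n\leq2m+k-1\leq3k-3$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{main}(2) and Theorem \ref{class}}
In both statements the hypotheses imply $N\leq2n-1$. By Theorem \ref{main}(1), $S$ is an open subset of a connected compact extremal submanifold $M$. Let $\CP^{n+k}$ be its linear span, so that $k\leq N-n$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $k=0$, then $M$ is a linear subspace and the statement is clear. Otherwise $1\leq k\leq n-2$, so $\Pic M=\mathbb Z\,\OO(1)$ and \eqref{m} holds. By Proposition \ref{bound},
\[
m\leq\max\{k-1,1\}\leq N-n-1.
\]
Hence $M$ is Fano of index $n+1-m\geq2n+2-N$. The last assertion is contained in Lemma \ref{csc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
We have $n\geq3k-2$. If $k\geq2$, then $k\leq n-2$ and \eqref{m} holds. Proposition \ref{bound} gives $m\leq k-1$, which contradicts Lemma \ref{lines}. If $k=0$, then $M$ is a linear subspace.

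It remains to consider $k=1$. By Proposition \ref{bound} the degree $m+1$ of $M$ is at most two, so $M$ is a smooth quadric. By Takagi's factorization of complex symmetric matrices, a unitary change of coordinates puts it in the form
\[
M=\Big\{\sum_{j=0}^{n+1}a_j(w^j)^2=0\Big\},\qquad a_j>0.
\]
Each sign change $w^j\mapsto-w^j$ is an isometry of $M$, and so preserves the scalar curvature. By \eqref{scA} and Lemma \ref{rig}(2), the matrix $A$ commutes with all the sign changes, hence is diagonal. Since $e^{\tau A}$ preserves the quadric, $A$ is scalar. So the scalar curvature is constant, and \eqref{homoth} holds with $m=1$.

The tangent hyperplane at $[w]\in M$ has coefficients $(a_jw^j)$. Thus \eqref{homoth} says that
\[
\log\frac{\sum_ja_j^2|w^j|^2}{|w|^2}
\]
is pluriharmonic on $M$, and therefore constant. By Lemma \ref{rig}(2) all the $a_j$ are equal, that is, $M=Q_n$.
\end{proof}

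\end{document}
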